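\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mfp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[On the difference of two Swan exponents]{On the difference of the symmetric and exterior square Swan exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a complex representation of the Galois group of a finite Galois extension of non-Archimedean local fields of residue characteristic $p$.
The difference $\Sw(\Sym^{2}\rho)-\Sw(\wedge^{2}\rho)$ is known to equal $\Sw(\rho)$ for odd $p$, and Henniart and Oi proved that it lies between $0$ and $2\Sw(\rho)$ for $p=2$.
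We read off both results, and the cases of equality, from one sum over eigenvalues, without decomposing any representation.
By a separate argument we then lower the upper bound to $\Sw(\rho)$, as Henniart and Oi conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E/F$ be a finite Galois extension of non-Archimedean local fields of residue characteristic $p$, and put $G=\Gal(E/F)$.
By a \textit{Galois representation} we mean a representation $\rho$ of $G$ on a complex vector space $V$ of finite dimension.
Its wild ramification is measured by the Swan exponent $\Sw(\rho)$ (see Section \ref{subsec:Swan}).
The problem considered here is to compare $\Sw(\rho)$ with
\[
\Delta(\rho):=\Sw(\Sym^{2}\rho)-\Sw(\wedge^{2}\rho).
\]

We begin with what is known.
The sum of the two exponents on the right is $\Sw(\rho\otimes\rho)$.
Exponents of tensor products were computed by Bushnell--Henniart--Kutzko \cite{BHK98} and estimated by Bushnell--Henniart \cite{BH17}, so $\Delta(\rho)$ is what one needs to separate the two squares.
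For odd $p$, it was determined by Anandavardhanan--Mondal \cite[Theorem 1.2]{AM16}, and two further proofs are given by Henniart--Oi in \cite[Proposition 2.3]{HO24}.

\begin{prop}[Proposition \ref{prop:odd}]\label{prop:odd-intro}
If $p\neq2$, then $\Delta(\rho)=\Sw(\rho)$ for every Galois representation $\rho$.
\end{prop}

The main theorem of Henniart--Oi \cite[Theorem 2.6]{HO24} treats the dyadic case.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:main-intro}
If $p=2$, then every Galois representation $\rho$ satisfies
\[
0\leq\Delta(\rho)\leq2\Sw(\rho).
\]
\end{thm}

Our first purpose is to simplify the proof of this theorem.
The only earlier proof that we know is the one in \textit{loc.\ cit.}
It passes to the wild inertia group, reduces to an irreducible representation, and decomposes that representation again under each ramification subgroup.
It then counts invariant bilinear forms by Schur's lemma, according as a constituent is self-dual or not.

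None of these steps is needed.
We write $\Delta(\rho)$ as a sum of terms $1-\alpha^{2}$, where $\alpha$ runs over eigenvalues.
Each term has real part in $[0,2]$, and fixed vectors contribute nothing; this is the whole proof.
The only fact from representation theory that enters is that averaging over a finite group projects onto the invariants.
The same sum gives Proposition \ref{prop:odd-intro} and the cases of equality in Theorem \ref{thm:main-intro} (Proposition \ref{prop:equality}).

Our second purpose is to prove the stronger bound proposed in \cite[Conjecture 3.1]{HO24}.
It is verified there in several cases, including representations of dimension $2$ and irreducible representations induced from a character along a cyclic extension.

\begin{thm}[Theorem \ref{thm:sharp}]\label{thm:sharp-intro}
If $p=2$, then every Galois representation $\rho$ satisfies
\[
\Delta(\rho)\leq\Sw(\rho).
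\]
\end{thm}

The example in \cite[Remark 3.7]{HO24} shows that the constant cannot be lowered further.
The proof of Theorem \ref{thm:sharp-intro} is longer than that of Theorem \ref{thm:main-intro} and uses local class field theory.
It occupies Section \ref{sec:conj} and Appendix \ref{sec:groups}, neither of which is used in Section \ref{sec:main}.

\medbreak
\noindent{\bfseries Notation.}\quad
The normalized valuation of a non-Archimedean local field $K$ is denoted by $v_{K}$, with $v_{K}(0)=\infty$, and its maximal ideal by $\mfp_{K}$.
We put $U_{K}^{n}:=1+\mfp_{K}^{n}$ for $n\geq1$.
A \textit{character} is always one-dimensional.
Statements of \cite{HO24} are numbered as in the arXiv version.

\section{Main results}\label{sec:main}

\subsection{Swan exponents in terms of eigenvalues}\label{subsec:Swan}

Let $G_{0}\supset G_{1}\supset\cdots$ be the ramification subgroups of $G$ in the lower numbering, and put $g_{i}:=|G_{i}|$.
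The group $G_{1}$ is a $p$-group, and $G_{i}$ is trivial for large $i$ (\cite[Chapter IV]{Ser79}).
By definition,
\begin{equation}\label{eq:def}
g_{0}\Sw(\rho)=\sum_{i\geq1}g_{i}\dim(V/V^{G_{i}}).
\end{equation}

For $x\in G$, let $\alpha_{1}(x),\ldots,\alpha_{d}(x)$ be the eigenvalues of $\rho(x)$, where $d=\dim V$.
They are roots of unity.
The operator $g_{i}^{-1}\sum_{x\in G_{i}}\rho(x)$ is a projector onto $V^{G_{i}}$, so its trace is $\dim V^{G_{i}}$.
Hence
\begin{equation}\label{eq:Sw}
g_{0}\Sw(\rho)=\sum_{i\geq1}\sum_{x\in G_{i}}\sum_{j=1}^{d}\bigl(1-\alpha_{j}(x)\bigr).
\end{equation}
The eigenvalues of $x$ on $\Sym^{2}V$ are the $\alpha_{j}(x)\alpha_{k}(x)$ with $j\leq k$, and those on $\wedge^{2}V$ are the same products with $j<k$.
Applying \eqref{eq:Sw} to these two representations and subtracting, we are left with the terms $j=k$:
\begin{equation}\label{eq:Delta}
g_{0}\Delta(\rho)=\sum_{i\geq1}\sum_{x\in G_{i}}\sum_{j=1}^{d}\bigl(1-\alpha_{j}(x)^{2}\bigr).
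\end{equation}

\subsection{The difference of exponents: the case where $p\neq2$}

\begin{prop}\label{prop:odd}
If $p\neq2$, then $\Delta(\rho)=\Sw(\rho)$ for every Galois representation $\rho$.
\end{prop}

\begin{proof}
For $i\geq1$ the group $G_{i}$ has odd order, so $x\mapsto x^{2}$ permutes it.
Thus the sums \eqref{eq:Sw} and \eqref{eq:Delta} have the same terms.
\end{proof}

\subsection{The difference of exponents: the case where $p=2$}

\begin{thm}\label{thm:main}
If $p=2$, then every Galois representation $\rho$ satisfies
\[
0\leq\Delta(\rho)\leq2\Sw(\rho).
\]
\end{thm}

\begin{proof}
Let $x\in G_{i}$.
Each number $1-\alpha_{j}(x)^{2}$ has real part in $[0,2]$, and at least $\dim V^{G_{i}}$ of them vanish because $x$ acts trivially on $V^{G_{i}}$.
Therefore
\begin{equation}\label{eq:pointwise}
0\leq\Real\sum_{j=1}^{d}\bigl(1-\alpha_{j}(x)^{2}\bigr)\leq2\dim(V/V^{G_{i}}).
\end{equation}
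Sum over $i\geq1$ and $x\in G_{i}$.
By \eqref{eq:Delta} and \eqref{eq:def}, the result is $0\leq g_{0}\Delta(\rho)\leq2g_{0}\Sw(\rho)$.
\end{proof}

The cases of equality, found in \cite[Proposition 2.7]{HO24}, are also visible in \eqref{eq:pointwise}.

\begin{prop}\label{prop:equality}
Let $p=2$.
If $\rho$ is non-trivial on $G_{1}$, then $\Delta(\rho)<2\Sw(\rho)$.
Moreover, $\Delta(\rho)=0$ exactly when $\rho|_{G_{1}}$ is a sum of characters of order at most $2$.
\end{prop}

\begin{proof}
If $V^{G_{1}}\neq V$, the right inequality in \eqref{eq:pointwise} is strict for $i=1$ and $x=1$.
The left one is an equality for all $i$ and $x$ exactly when $\rho(x)^{2}=1$ for every $x\in G_{1}$.
A group in which every square is trivial is abelian, and the second assertion follows.
\end{proof}

\begin{rem}
The identities of Section \ref{subsec:Swan} are classical.
Formula \eqref{eq:Sw} is the usual expression of a conductor through traces (\cite[Chapter VI, Section 2]{Ser79}).
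The identity $\Tr\Sym^{2}\rho(x)-\Tr\wedge^{2}\rho(x)=\Tr\rho(x^{2})$ appears in \cite[Section 2.2]{HO24}, but the proof of \cite[Theorem 2.6]{HO24} uses it only to see that $\Delta$ is additive.
The simplification consists in estimating the sum term by term.
Conductors have been bounded through the size of traces before; see for example \cite[Section 2]{MMS88}.
\end{rem}

\section{The conjecture of Henniart and Oi}\label{sec:conj}

Throughout this section $p=2$.
The field $F$ may have characteristic $0$ or $2$.

\begin{thm}\label{thm:sharp}
Every Galois representation $\rho$ satisfies $\Delta(\rho)\leq\Sw(\rho)$.
If equality holds, then each non-trivial irreducible constituent of $\rho|_{G_{1}}$ is symplectic.
\end{thm}

We shall write $\Sw(\rho)-\Delta(\rho)$ as a sum over the ramification subgroups, with terms of both signs.
Proposition \ref{prop:adapted} controls all these terms by one character $\chi$ of one subgroup.
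The positive terms then outweigh the negative ones because squaring lowers the Swan exponent of $\chi$ by a sufficient amount.

\subsection{The square of a character}

A subgroup $H$ of $G_{1}$ is the Galois group of the totally ramified extension $E/L$, where $L=E^{H}$.
Its ramification subgroups are $H_{i}=H\cap G_{i}$ (\cite[Chapter IV, Proposition 2]{Ser79}).
For a character $\chi$ of $H$, the definition \eqref{eq:def} thus reads
\begin{equation}\label{eq:char}
|H|\Sw(\chi)=\sum_{i\geq1,\ \chi|_{H_{i}}\neq1}|H_{i}|.
\end{equation}
We also view $\chi$ as a character of $L^{\times}$, and use two standard facts of local class field theory.
\begin{enumerate}
\item[(i)]
$\Sw(\chi)$ is the least integer $n\geq0$ such that $\chi$ is trivial on $U_{L}^{n+1}$ (\cite[Chapter VI, Section 2, and Chapter XV, Section 2]{Ser79}).
\item[(ii)]
If $H\subset H'=\Gal(E/K)$, then $\chi|_{K^{\times}}$ corresponds to $\chi\circ\Ver$, where $\Ver\colon H'\to H^{\mathrm{ab}}$ is the transfer (\cite[Chapter XIII, Section 4]{Ser79}).
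\end{enumerate}

The valuation estimates in the next proof are those used for $2$-dimensional representations in \cite[Section 3.1]{HO24}.

\begin{lem}\label{lem:drop}
Let $\chi$ be a character of a subgroup $H$ of $G_{1}$, and let $t\geq1$.
Assume that some $\gamma\in G_{t}\smallsetminus H$ normalizes $H$ and satisfies $\gamma^{2}\in H$ and $\chi(\gamma^{2})\neq1$.
Then
\[
|H|\bigl(\Sw(\chi)-\Sw(\chi^{2})\bigr)\geq\sum_{i=1}^{t}|H_{i}|.
\]
\end{lem}

\begin{proof}
Let $L$ and $K$ be the fixed fields of $H$ and of the group $H':=H\cup\gamma H$, so that $L/K$ is a ramified quadratic extension.
Let $\omega$ be the non-trivial character of $H'/H$, and put $\chi^{\circ}:=\chi\circ\Ver$.
As $\Ver(\gamma)$ is the class of $\gamma^{2}$, both $\omega$ and $\chi^{\circ}$ are non-trivial at $\gamma$.
For $i\leq t$, the group $H'_{i}$ contains $\gamma$ and has order $2|H_{i}|$.
Hence \eqref{eq:char}, applied to $H'$, gives
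\[
c:=\min\{\Sw(\omega),\Sw(\chi^{\circ})\}\geq\frac{1}{|H|}\sum_{i=1}^{t}|H_{i}|>0.
\]
Put $a:=\Sw(\chi)$.
It remains to prove that $\Sw(\chi^{2})\leq a-c$.

By (i) and (ii), $c$ is an integer and $\chi$ is non-trivial on $U_{K}^{c}\subset U_{L}^{2c}$.
So $a\geq2c$.
The character $\omega$ is non-trivial on $U_{K}^{c}$ but trivial on $1+4\mfp_{K}$, which consists of squares by Hensel's lemma.
So $c\leq v_{K}(4)=v_{L}(2)$.
These two inequalities show that $2y$ and $y^{2}$ lie in $\mfp_{L}^{a+1}$ whenever $y\in\mfp_{L}^{a-c+1}$.
For such $y$ we get $\chi^{2}(1+y)=\chi(1+2y+y^{2})=1$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

For a representation $\sigma$ of $G_{1}$, put
\[
S(\sigma):=\sum_{i\geq1}\sum_{x\in G_{i}}\Tr\bigl(\sigma(x^{2})-\sigma(x)\bigr).
\]
By \eqref{eq:Sw} and \eqref{eq:Delta}, we have $g_{0}(\Sw(\rho)-\Delta(\rho))=S(\rho|_{G_{1}})$.
The function $S$ is additive and vanishes on the trivial representation.
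So let $\sigma$ be irreducible and non-trivial.
We must show that $S(\sigma)\geq0$, with equality only if $\sigma$ is symplectic.

Let $m$ be the largest index such that $\sigma$ is non-trivial on $G_{m}$.
The terms of $S(\sigma)$ with $i>m$ vanish.
For $1\leq i\leq m$, the normal subgroup $G_{i}$ has no non-zero fixed vector, so $\sum_{x\in G_{i}}\sigma(x)=0$.
Thus
\begin{equation}\label{eq:S}
S(\sigma)=\dim(\sigma)\sum_{i=1}^{m}\nu(G_{i}),
\end{equation}
where $\nu(G_{i})$ is the real scalar by which $\sum_{x\in G_{i}}\sigma(x^{2})$ acts (see Appendix \ref{sec:groups}).

Refine the ramification filtration to a chief series of the $2$-group $G_{1}$; its factors have order $2$.
Let $(H,\chi)$ be the pair that Proposition \ref{prop:adapted} attaches to this series and to $\sigma$.
We put
\[
I:=\{i\geq1\mid\text{$\chi|_{H_{i}}$ has order exactly $2$}\},
\qquad
J:=\{1\leq i\leq m\mid\nu(G_{i})<0\}.
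\]
Since $\chi$ occurs in $\sigma|_{H}$, we have $I\subset\{1,\ldots,m\}$.
By Proposition \ref{prop:adapted} (2) and \eqref{eq:char}, the set $I$ is disjoint from $J$ and
\begin{equation}\label{eq:positive}
\sum_{i\in I}\nu(G_{i})=\sum_{i\in I}|H_{i}|=|H|\bigl(\Sw(\chi)-\Sw(\chi^{2})\bigr).
\end{equation}

Suppose first that $J$ is empty, so that no term of \eqref{eq:S} is negative.
The square of any element of $G_{m}$ lies in $G_{m+1}$ (\cite[Chapter IV, Section 2]{Ser79}), so $\nu(G_{m})=g_{m}$.
Hence $S(\sigma)>0$.

Suppose next that $J$ is non-empty, and let $t$ be its largest element.
Proposition \ref{prop:adapted} (3), applied to $G_{t}$, provides an element $\gamma$ as in Lemma \ref{lem:drop}.
Using in turn Proposition \ref{prop:adapted} (1), Lemma \ref{lem:drop} and \eqref{eq:positive}, we obtain
\[
\sum_{i\in J}|\nu(G_{i})|
\leq\sum_{i=1}^{t}|H_{i}|
\leq|H|\bigl(\Sw(\chi)-\Sw(\chi^{2})\bigr)
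=\sum_{i\in I}\nu(G_{i}).
\]
Therefore $S(\sigma)\geq0$.
The first inequality is strict unless $1\in J$, that is, unless $\sum_{x\in G_{1}}\Tr\sigma(x^{2})<0$.
By the Frobenius--Schur criterion (\cite[Section 13.2]{Ser77}), this condition means that $\sigma$ is symplectic.
\qed

\appendix
\section{A fact on representations of finite $2$-groups}\label{sec:groups}

Let $P$ be a finite $2$-group and $\sigma$ an irreducible complex representation of $P$ on a space $W$.
For a normal subgroup $N$ of $P$, the operator $\sum_{x\in N}\sigma(x^{2})$ commutes with $\sigma(P)$, so it is a scalar $\nu(N)$.
Taking traces and replacing $x$ by $x^{-1}$, we see that $\nu(N)$ is real.

\begin{prop}\label{prop:adapted}
Let $\{1\}=N_{0}\subset N_{1}\subset\cdots\subset N_{r}=P$ be normal subgroups of $P$ with $[N_{j}:N_{j-1}]=2$.
There exist a subgroup $H$ of $P$ and a character $\chi$ of $H$ occurring in $\sigma|_{H}$ such that the following hold for every member $N$ of the chain.
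\begin{enumerate}
\item
We have $|\nu(N)|\leq|H\cap N|$.
\item
If $\chi^{2}$ is trivial on $H\cap N$, then $\nu(N)=|H\cap N|$.
\item
If $\nu(N)<0$, then some $\gamma\in N\smallsetminus H$ normalizes $H$ and satisfies $\gamma^{2}\in H$ and $\chi(\gamma^{2})\neq1$.
\end{enumerate}
\end{prop}

To construct $(H,\chi)$, we run the usual proof that nilpotent groups are monomial along the given chain (cf.\ \cite[Section 8.5]{Ser77} and \cite[Appendix C]{BD06}).
This is an analogue of Vergne's construction of polarizations \cite{Ver70}.
Studying Frobenius--Schur indicators through the elements that invert a character is also a known idea; see for example \cite{Gow79}.

\begin{proof}
We first construct subgroups $A_{j}\subset N_{j}$ and characters $\chi_{j}$ of $A_{j}$ whose eigenspaces $W_{j}\subset W$ are non-zero.
Writing $T_{j}$ for the stabilizer of the pair $(A_{j},\chi_{j})$ under conjugation by $P$, we require that
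\begin{equation}\label{eq:T}
T_{j}\cap N_{j}=A_{j}.
\end{equation}
Start with $A_{0}=\{1\}$.
Given $(A_{j-1},\chi_{j-1})$, put $A_{j}:=T_{j-1}\cap N_{j}$.
Then $A_{j}\cap N_{j-1}=A_{j-1}$, so $[A_{j}:A_{j-1}]\leq2$.
The group $A_{j}$ preserves $W_{j-1}$, on which $A_{j-1}$ acts by scalars.
Hence $A_{j}$ has a common eigenvector in $W_{j-1}$, and we let $\chi_{j}$ be the corresponding character.
It extends $\chi_{j-1}$, and $N_{j-1}$ is normal, so $T_{j}\subset T_{j-1}$.
Since also $A_{j}\subset T_{j}$, we get \eqref{eq:T}.

We take $(H,\chi):=(A_{r},\chi_{r})$ and fix a non-zero $w\in W_{r}$.
For every $j$ we have $H\cap N_{j}=A_{j}$, $\chi|_{A_{j}}=\chi_{j}$ and $H\subset T_{j}$.

Next let $X_{j}$ be the set of elements of $P$ that conjugate $(A_{j},\chi_{j})$ to $(A_{j},\chi_{j}^{-1})$.
Then $P=X_{0}\supset X_{1}\supset\cdots\supset X_{r}$.
Both pairs have stabilizer $T_{j}$, and any $x\in X_{j}$ exchanges them.
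Consequently
\begin{equation}\label{eq:X}
X_{j}=xT_{j},\qquad xT_{j}x^{-1}=T_{j},\qquad x^{2}\in T_{j}\qquad(x\in X_{j}).
\end{equation}

Fix $N=N_{k}$ and let $1\leq j\leq k$.
As $A_{j}\subset T_{j}\cap N$, the set $(X_{j-1}\smallsetminus X_{j})\cap N$ is a union of cosets $xA_{j}$.
An element $x$ of this set normalizes $A_{j}=T_{j-1}\cap N_{j}$ by \eqref{eq:X}.
Since $x\notin X_{j}$, the character $a\mapsto\chi(x^{-1}ax)\chi(a)$ of $A_{j}$ is non-trivial.
From $(xa)^{2}=x^{2}(x^{-1}ax)a$ we get
\[
\sum_{a\in A_{j}}\sigma\bigl((xa)^{2}\bigr)w
=\Bigl(\sum_{a\in A_{j}}\chi(x^{-1}ax)\chi(a)\Bigr)\sigma(x^{2})w=0.
\]
So the terms with $x\notin X_{k}$ cancel in $\nu(N)w=\sum_{x\in N}\sigma(x^{2})w$.
For $x\in X_{k}\cap N$ we have $x^{2}\in T_{k}\cap N=A_{k}$, and therefore
\begin{equation}\label{eq:nu}
\nu(N)=\sum_{x\in X_{k}\cap N}\chi(x^{2}).
\end{equation}

By \eqref{eq:T} and \eqref{eq:X}, the set $X_{k}\cap N$ is empty or a coset of $A_{k}=H\cap N$, which proves (1).
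If $\chi_{k}^{2}=1$, then $X_{k}=T_{k}$, so this set is $A_{k}$ and each term of \eqref{eq:nu} equals $1$.
This proves (2).

Finally assume that $\nu(N)<0$.
By \eqref{eq:nu}, some $\gamma\in X_{k}\cap N$ has $\gamma^{2}\in A_{k}\subset H$ and $\chi(\gamma^{2})\neq1$.
By (2) we have $\chi_{k}\neq\chi_{k}^{-1}$, so $\gamma\notin T_{k}$, and in particular $\gamma\notin H$.
For $h\in H\subset T_{k}$, the commutator $\gamma h\gamma^{-1}h^{-1}$ lies in $T_{k}$ by \eqref{eq:X}, and in $N$ because $N$ is normal.
It thus lies in $A_{k}\subset H$.
Hence $\gamma$ normalizes $H$, which proves (3).
\end{proof}

\end{document}
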